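# The minimal rank of saturating linear sets in large dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_{q^m/q}(k,\rho)$ be the least rank of a $(\rho-1)$-saturating $\mathbb F_q$-linear set of $\mathrm{PG}(k-1,q^m)$. Bartoli, Borello and Marino proved that it equals $\lceil mk/\rho\rceil-m+\rho$ when $\rho\mid k$. We remove the divisibility hypothesis for all $k\ge k_0(m)$, uniformly in $q$ and $\rho$. The only exception is $q=2$ with $mk\equiv1\pmod\rho$, where the value may be smaller by one. For arbitrary $k$, we show that the formula is correct to within $1$ if $q\ge m\rho$, and to within $O(\log m)$ for every $q$. We also construct $h$-scattered subspaces of $\mathbb F_{q^m}^k$ of the optimal dimension $\lfloor mk/(h+1)\rfloor$ for all large $k$.

## 1. Introduction

Put $K=\mathbb F_q$ and $L=\mathbb F_{q^m}$. Let $U$ be a $K$-subspace that spans $L^k$ over $L$. Its *radius* is the least $\rho$ such that every vector of $L^k$ is an $L$-linear combination of $\rho$ vectors of $U$. A subspace of radius $\rho$ is called *rank-$\rho$-saturating*, and $s(k)=s_{q^m/q}(k,\rho)$ denotes the least $K$-dimension of such a subspace. Determining $s(k)$ is the covering problem for $L$-linear rank-metric codes [3]. Set
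$$b(k)=\left\lceil \frac{mk}{\rho}\right\rceil-m+\rho=\rho+\left\lceil\frac{m(k-\rho)}{\rho}\right\rceil .$$
The cases $\rho=1$ and $\rho=m$ are elementary, with $s(k)=b(k)$. **Throughout, $2\le\rho<m$, $k\ge\rho$ and $g=\gcd(m,\rho)$.**

### Previous results

Bonini, Borello and Byrne [3, Theorem 3.3] proved that
$$s(k)\ge\begin{cases}b(k)-1&\text{if } q=2\text{ and } mk\equiv1 \pmod\rho,\\ b(k)&\text{otherwise.}\end{cases}\tag{1}$$
The main theorem of Bartoli, Borello and Marino [1] is that $s(k)=b(k)$ when $\rho\mid k$. Equality is also known in some families with $k=\rho+1$ [1, 3, 10]. It does not always hold, since $s_{q^4/q}(3,2)=5=b(3)+1$. This was proved for large even $q$ in [1] and for all $q$ by Zullo [13]; see also [11].

A spanning subspace $U$ is *$h$-scattered* if it meets every $h$-dimensional $L$-subspace in $K$-dimension at most $h$. For general $k$, the best upper bound I know of is $s(k)\le\lfloor m(k-1)/\rho\rfloor+1$. It holds whenever a $(\rho-1)$-scattered subspace of that dimension exists [1]. It exceeds $b(k)$ by about $(m-\rho)(\rho-1)/\rho$, however large $k$ is.

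A $(\rho-1)$-scattered subspace has dimension at most $\lfloor mk/\rho\rfloor$ [6]. This is attained for $\rho=2$ whenever $mk$ is even and $k\ge2$; see [5] and its references. Giannoni and Neri [8] recently proved that it is attained if $\rho\mid mk$ and
$$k\ge\tfrac{\rho}{g}\big((\rho-1)(m-\rho-1)+1\big).$$
When $\rho\nmid mk$, they attain it for large $k$ if $(m-\rho)\mid\rho$, and in certain further residue classes. For $\rho=2$ and $mk$ odd, the examples I know of have $m=3$ or $m=5$ [2, 8, 10].

### New results

**Theorem 1.** *For every $m$ there is $k_0(m)$ such that, for all $q$, all $\rho$ and all $k\ge k_0(m)$,*
$$s_{q^m/q}(k,\rho)=\left\lceil \frac{mk}{\rho}\right\rceil-m+\rho,$$
*except that for $q=2$ and $mk\equiv1\pmod\rho$ the value is either this number or one less.*

This follows from a more precise statement. Define
$$\kappa=2m\rho^2\ \text{ if } g=1,\qquad \kappa=m\rho^3\,\frac{q^g-1}{q-1}\ \text{ if } g>1 .$$

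**Theorem 2.** *We have $s(k)\le b(k)$ in each of the following cases:*

* *(a) $k\ge\kappa$;*
* *(b) $\rho\nmid mk$, $k\ge\rho^3$ and $q\ge q_0(m)$, where $q_0(m)$ depends only on $m$;*
* *(c) $\rho\mid mk$ and $k\ge m\rho^2$;*
* *(d) $\rho=m-1$; or $\rho=2$, $mk$ is even and $k\ge4$.*

The substance is in (a) and (b). Parts (c) and (d) combine the direct-sum argument of [1] with essentially known existence results.

The next theorem places no restriction on $k$.

**Theorem 3.** *For every $k\ge\rho$:*

* *(a) if $q\ge(\rho-1)(m-1)+2$, then $b(k)\le s(k)\le b(k)+1$;*
* *(b) for every $q$, $s(k)\le b(k)+1+\lceil3\log_2m\rceil$.*

Both values in (a) occur, by the results quoted above.

**Theorem 4.** *If $k\ge\kappa$, then $L^k$ contains a $(\rho-1)$-scattered subspace of dimension $\lfloor mk/\rho\rfloor$. Moreover, for every $q$, every odd $m\ge3$ and every odd $k\ge6m+1$, there is an explicit $1$-scattered subspace of $L^k$ of dimension $(mk-1)/2$.*

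I do not resolve the binary ambiguity in Theorem 1, and I do not claim that the thresholds are optimal.

## 2. Preliminaries

Let $\mathcal A$ be the set of $\rho$-dimensional $K$-subspaces of $L$. For $H\in L^{k\times n}$ and $A\in\mathcal A$, we consider the $K$-linear map $H:A^n\to L^k$. Its rank is unchanged when $A$ is replaced by $\lambda A$ with $\lambda\in L^*$. We call $H$

* *covering* if every $v\in L^k$ lies in $HA^n$ for some $A\in\mathcal A$;
* *full* if $HA^n=L^k$ for every $A\in\mathcal A$.

In checking that $H$ is covering, we may rescale $v$, and we may use subspaces $A$ of dimension less than $\rho$. We write $\oplus$ for the block-diagonal sum of matrices.

**Lemma 5.** *If $H\in L^{k\times n}$ is covering, then $s(k)\le n$.*

*Proof.* Let $U_0$ be the $K$-span of the columns of $H$. If $a_1,\dots,a_\rho$ is a basis of $A$, then $HA^n=\sum a_iU_0$. So $U_0$ has radius at most $\rho$. It remains to make the radius exactly $\rho$ (compare [3, Theorem 3.6]).

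Suppose $U_j=K^j\oplus U'\subseteq L^j\oplus L^{k-j}$ has been defined, with $j<k$. Choose $0\ne u\in U'$, let $U''$ be the image of $U'$ in $L^{k-j}/Lu$, and put $U_{j+1}=K^{j+1}\oplus U''$. Then $\dim U_{j+1}\le\dim U_j$. Taking a quotient does not increase the radius, and adding a summand $K\subset L$ increases it by at most one. Since $U_k=K^k$ has radius $\min(k,m)\ge\rho$, some $U_j$ has radius exactly $\rho$. ∎

A $K$-linear map $\phi:U\to L^k$ with $\dim_KU=n$ gives a matrix $H$, whose columns are the images of a basis. The map $H:A^n\to L^k$ is then identified with
$$\phi_A:A\otimes_KU\to L^k,\qquad a\otimes u\mapsto a\phi(u).$$
For $\xi=\sum a_i\otimes x_i\in A\otimes_KL$, put $y_j(\xi)=\sum a_ix_i^{q^j}$. Let
$$\Gamma=\{(-1)^{\rho-1}\mu^{q-1}:\mu\in L^*\}.$$
Part (ii) of the next lemma is a form of the norm identity behind twisted Gabidulin codes [12].

**Lemma 6.** *Let $A\in\mathcal A$.*

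* *(i) The map $(y_0,\dots,y_{\rho-1}):A\otimes_KL\to L^\rho$ is bijective.*
* *(ii) There is $c(A)\in\Gamma$ such that $y_\rho(\xi)=c(A)\,y_0(\xi)^{q^\rho}$ whenever $y_1(\xi)=\dots=y_{\rho-1}(\xi)=0$. Moreover $c(\lambda A)=\lambda^{1-q^\rho}c(A)$ for $\lambda\in L^*$.*

*Proof.* Let $a_1,\dots,a_\rho$ be a basis of $A$, and put $\mathbf a_j=(a_i^{q^{-j}})_i$ and $\mathbf x=(x_i)_i$. Then $y_j^{q^{-j}}=\mathbf a_j\cdot\mathbf x$. The Moore determinant $\Delta=\det(\mathbf a_0,\dots,\mathbf a_{\rho-1})$ is nonzero, which gives (i).

Write $\mathbf a_\rho=\sum_{j<\rho}e_j\mathbf a_j$. By Cramer's rule, $e_0=(-1)^{\rho-1}\Delta^{1/q}/\Delta\in\Gamma$. If $y_1=\dots=y_{\rho-1}=0$, then $y_\rho^{q^{-\rho}}=e_0y_0$, so we take $c(A)=e_0^{q^\rho}$. Replacing each $a_i$ by $\lambda a_i$ multiplies every $y_j$ by $\lambda$, which gives the last formula. ∎

Let $G\in L^{\rho\times m}$ be the matrix of $x\mapsto(x,x^q,\dots,x^{q^{\rho-1}})$. By Lemma 6(i), $G$ is bijective on $A^m$ for every $A\in\mathcal A$. The construction of [1] is $I_\rho\oplus G\oplus\dots\oplus G$, and its proof gives the following.

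**Lemma 7.**

* *(i) If there is a full matrix with $k-\rho$ rows and $\lceil m(k-\rho)/\rho\rceil$ columns, then $s(k)\le b(k)$.*
* *(ii) If there is a covering matrix with $k$ rows and $b(k)+j$ columns, then $s(k')\le b(k')+j$ for all $k'\ge k$ with $k'\equiv k\pmod\rho$.*

*Proof.* If $H$ is covering and $W$ is full, then $H\oplus W$ is covering. Now use that $I_\rho$ is covering, $G$ is full and $b(k+\rho)=b(k)+m$, and apply Lemma 5. ∎

**Lemma 8.** *Let $F$ be an extension of $K$ of degree $d$. Let $V$ be a finite $F$-space, and let $f:V\to F^r$ be a uniformly random $F$-linear map.*

* *(i) If $\Pi\subseteq V$ is a $K$-subspace of dimension at most $dr$, then $\mathbb E\,|\Pi\cap\ker f|<2$.*
* *(ii) For every $K$-subspace $\Pi\subseteq V$, some $f$ has $K$-rank $\min(\dim_K\Pi,dr)$ on $\Pi$.*
* *(iii) Given at most $q-1$ subspaces of $K$-dimension $dr$, some $f$ is bijective on all of them.*

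*Proof.* A nonzero vector lies in $\ker f$ with probability $q^{-dr}$. This gives (i). For (ii), apply (i) to a subspace of $\Pi$ of dimension $\min(\dim_K\Pi,dr)$. In (iii), the expected number of one-dimensional $K$-subspaces killed by $f$ is less than $1/(q-1)$ in each of the given subspaces, so it is less than $1$ in total. ∎

## 3. Proof of Theorem 3

If $\rho\mid k$, apply Lemma 7(ii) to $I_\rho$. Otherwise, by the same lemma, it suffices to construct suitable covering matrices for $k=\rho+r$ with $1\le r<\rho$. Put $e=\lceil mr/\rho\rceil$. Then $e\le m-1$ and $b(k)=\rho+e$.

**(a)** The hypothesis forces $q>2$, so the lower bound is (1). Fix $A_0=\langle1,a_2,\dots,a_\rho\rangle_K\in\mathcal A$. By Lemma 8(ii), there is $W\in L^{r\times e}$ with $WA_0^e=L^r$. We claim that the $L$-linear map $L^{1+\rho+e}\to L^{\rho+r}$ given by
$$(x_0,x_1,\dots,x_\rho,y)\mapsto(x_0,\ x_2-a_2x_1,\dots,x_\rho-a_\rho x_1,\ Wy)$$
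is covering.

Let $(v_0,v_2,\dots,v_\rho,w)$ be a target vector, rescaled so that $v_0\in\{0,1\}$. For $t\in K$, put
$$a(t)=(1,\ a_2+tv_2,\dots,a_\rho+tv_\rho)^T,$$
and let $A_t$ be the $K$-span of its entries. The $K$-linear map $K^{e\times\rho}\to L^r$, $Y\mapsto WYa(t)$, has image $WA_t^e$. Its matrix has $e$ constant columns and $(\rho-1)e$ columns of degree at most one in $t$. It is surjective at $t=0$, so one of its $mr\times mr$ minors is a nonzero polynomial of degree at most $(\rho-1)e<q-1$.

Hence $WA_t^e=L^r$ for some $t\in K^*$. Take $x_0=v_0$, $(x_1,\dots,x_\rho)^T=t^{-1}a(t)$, and $y\in A_t^e$ with $Wy=w$. This is a preimage of the target with all entries in $A_t$.

**(b)** By (a), we may assume $q\le(\rho-1)(m-1)+1\le2^m$. We adapt the classical greedy argument for linear covering codes (see [4]). For $H\in L^{(k-1)\times n}$, put
$$\mathcal C(H)=\bigcup_{A\in\mathcal A,\ 1\in A}HA^n,$$
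and let $\varepsilon(H)$ be the density of its complement in $L^{k-1}$.

Start with $H=I_{\rho-1}\oplus W$, where $W\in L^{r\times e}$ is uniformly random. For each $v\in L^{\rho-1}$, fix $A_v\in\mathcal A$ containing $1$ and the entries of $v$. Fix also a $K$-subspace $\Pi_v\subseteq A_v^e$ of dimension $mr$. Then $\{v\}\times W\Pi_v\subseteq\mathcal C(H)$. The density of $W\Pi_v$ in $L^r$ is $1/|\Pi_v\cap\ker W|$. Its expectation exceeds $1/2$, by Lemma 8(i) and Jensen's inequality. So $\varepsilon(H)<1/2$ for some $W$.

Appending a column $u$ gives a matrix $H'$ with $\mathcal C(H')\supseteq\mathcal C(H)\cup(\mathcal C(H)+u)$, because every $A$ in the union contains $1$. Averaging over $u$ shows that $\varepsilon(H')\le\varepsilon(H)^2$ for some $u$.

Repeat this $j=1+\lceil3\log_2m\rceil$ times. Since $2^j\ge2m^3\ge\log_2|L^{k-1}|$, the resulting matrix $H''$ has $\varepsilon(H'')<1/|L^{k-1}|$. Thus $\mathcal C(H'')=L^{k-1}$. Every vector of $L^k$ can be rescaled to have first entry $0$ or $1$, so $I_1\oplus H''$ is covering. It has $b(k)+j$ columns. ∎

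## 4. Matrices of maximal rank on every $A^n$

Part (i) of the next lemma is the Delsarte–Gabidulin construction [7]. Part (ii) is a variant of the auxiliary-field method of Giannoni and Neri [8].

**Lemma 9.**

* *(i) If $N\ge m$, there is a $K$-linear map $\Psi:L^N\to K^{\rho N}$ that is bijective on $A^N$ for every $A\in\mathcal A$.*
* *(ii) Let $K\subseteq F\subseteq L$ with $[F:K]=d$. Let $\alpha,\beta$ be positive integers with $\alpha\rho=\beta d$, and let $N\ge m\rho+\alpha-1$. Then there is an $F$-linear map $\Psi:L^{\alpha N}\to F^{\beta N}$ that is bijective on $A^{\alpha N}$ for every $A\in\mathcal A$.*

*Proof.* Let $E=\mathbb F_{q^N}$. A $K$-basis of $E$ identifies $X\otimes_KE$ with $X^N$ for every $K$-space $X$.

(i) Choose a $K$-linear injection $\iota:L\to E$, and put $\Psi(a\otimes x)=(\iota(a)^{q^j}x)_{0\le j<\rho}\in E^\rho$. On $A\otimes E$, this map is given by the Moore matrix of a basis of $\iota(A)$, so it is bijective.

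(ii) Let $f_1,\dots,f_u$ be a $K$-basis of $\mathrm{Hom}_F(L^\alpha,F^\beta)$. For $A\in\mathcal A$, let $p_A(t_1,\dots,t_u)$ be the determinant of $\sum t_if_i|_{A^\alpha}$ with respect to fixed $K$-bases. By Lemma 8(ii), it is a nonzero polynomial of degree $\alpha\rho$.

Counting ordered bases gives $\rho|\mathcal A|<q^{m\rho}$. So $\prod_Ap_A$ has degree less than $\alpha q^{m\rho}\le q^N$, and it is nonzero at some point $(t_i)\in E^u$. Take $\Psi=\sum f_i\otimes t_i:L^\alpha\otimes_KE\to F^\beta\otimes_KE$. ∎

We now convert a map that is linear only over $\mathbb F_{q^g}$ into an $L$-linear one, keeping the difference between the dimensions of source and target under exact control. The tool is a family of twisted Gabidulin maps whose parameters *violate* the norm condition of [12]. Together they have a kernel of the same dimension for every $A$.

**Proposition 10.** *Let $k\ge\kappa-\rho$ and $n\in\{\lfloor mk/\rho\rfloor,\lceil mk/\rho\rceil\}$. There is $H\in L^{k\times n}$ that has $K$-rank $\min(\rho n,mk)$ on $A^n$ for every $A\in\mathcal A$.*

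*Proof.* **Parameters.** Let $F=\mathbb F_{q^g}$ and $\theta=(q^g-1)/(q-1)$. Put $\ell_0=\rho$ if $g=1$, and $\ell_0=\rho^2$ if $g>1$. Choose $\ell\equiv k\pmod\rho$ with $\ell_0\le\ell<\ell_0+\rho$, and put
$$N=n-\frac{m(k-\ell)}{\rho},\qquad M=\frac{\rho N}{g}.$$
Then $N$ is the floor or the ceiling of $m\ell/\rho$, so
$$m\ell_0/\rho\le N\le m\ell_0/\rho+m-1 .$$

We make three choices.

1. Lemma 9 gives an $F$-linear map $\Psi:L^N\to F^M$ that is bijective on every $A^N$. Here we use part (i) if $g=1$, and part (ii) with $\alpha=1$ if $g>1$. Write $\Psi(z)=\mathrm{Tr}_{L/F}(Pz)$ with $P\in L^{M\times N}$, the trace being taken entrywise.
2. Choose $Q\in L^{\ell\times M}$ such that the $F$-linear map $Q:F^M\to L^\ell$ has maximal rank. Its kernel has $K$-dimension $\max(0,\rho N-m\ell)$.
3. The group $R$ of $(q^\rho-1)$-th powers has index $q^g-1$ in $L^*$. So $\Gamma$ is a union of $\theta$ cosets of $R$. Choose representatives $\gamma_1,\dots,\gamma_\theta$.

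**Construction.** With powers of vectors taken entrywise, define a $K$-linear map $\phi:K^N\oplus(L^M)^\theta\to L^{\rho M\theta+\ell}$ by
$$\phi(z,x_1,\dots,x_\theta)=\Big(\big(x_i^q,\dots,x_i^{q^{\rho-1}},\ \gamma_i^{-1}x_i^{q^\rho}-x_i+Pz\big)_{1\le i\le\theta},\ \ Q\sum_ix_i\Big).$$
Its matrix has $k_*=\ell+\rho M\theta$ rows and $n_*=N+mM\theta$ columns. Thus $\rho n_*-mk_*=\rho N-m\ell$.

**The kernel of $\phi_A$.** By Lemma 6(ii), after rescaling $A$ we may assume that $c(A)=\gamma_p$ for some index $p$. An element of the domain of $\phi_A$ is a tuple $(z,\xi_1,\dots,\xi_\theta)$ with $z\in A^N$ and $\xi_i\in(A\otimes_KL)^M$.

The first $\rho-1$ components of the $i$-th block vanish exactly when $y_1(\xi_i)=\dots=y_{\rho-1}(\xi_i)=0$. By Lemma 6, such $\xi_i$ correspond bijectively to the vectors $w_i=y_0(\xi_i)\in L^M$, and the remaining kernel equations become
$$\frac{\gamma_p}{\gamma_i}\,w_i^{q^\rho}-w_i+Pz=0\quad(1\le i\le\theta),\qquad Q\sum_iw_i=0.\tag{2}$$

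The automorphism $x\mapsto x^{q^\rho}$ of $L$ has fixed field $F$. Applying $\mathrm{Tr}_{L/F}$ to the equation with $i=p$ therefore gives $\Psi(z)=0$, so $z=0$. That equation now says $w_p\in F^M$. For $i\ne p$ we have $\gamma_i/\gamma_p\notin R$, so the $i$-th equation forces $w_i=0$. The last equation of (2) becomes $Qw_p=0$.

Hence $\ker\phi_A\cong\ker(Q|_{F^M})$, which has dimension $\max(0,\rho n_*-mk_*)$. So $\phi_A$ has maximal rank for every $A$.

**Size.** If $g=1$, then
$$k_*\le2\rho-1+\rho^2(2m-1)<2m\rho^2=\kappa .$$
If $g>1$, then $m\theta\ge9$, and
$$k_*<(\rho^2+\rho)+\tfrac12m\rho^2(\rho+1)\theta\le\tfrac14m\rho^3\theta+\tfrac34m\rho^3\theta=\kappa .$$
Since $k\ge\kappa-\rho>k_*-\rho$ and $k\equiv k_*\pmod\rho$, we have $k\ge k_*$. Let $H$ be the direct sum of the matrix of $\phi$ with $(k-k_*)/\rho$ copies of $G$. It has $k$ rows and $N+m(k-\ell)/\rho=n$ columns. It has maximal rank on every $A^n$, because $G$ is bijective on every $A^m$. ∎

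**Proof of Theorem 4.** Take $n=\lfloor mk/\rho\rfloor$ in Proposition 10. Then $H$ is injective on every $A^n$. In particular, the $K$-span $U$ of its columns has dimension $n$. Also $U$ spans $L^k$, since $\dim_KHA^n=\rho n>m(k-1)$.

Let $z_1,\dots,z_\rho\in K^n$ be independent, and suppose $\sum\lambda_iHz_i=0$ with $\lambda_i\in L$. The vector $\sum\lambda_iz_i$ lies in some $A^n$, so it is zero, and hence all $\lambda_i=0$. Thus any $\rho$ vectors of $U$ that are independent over $K$ are independent over $L$. So $U$ is $(\rho-1)$-scattered.

For $\rho=2$ and $m,k$ odd, the construction has $\ell=3$, $N=(3m-1)/2$ and $k_*=6m+1$, and it works for all odd $k\ge k_*$. It is explicit because only part (i) of Lemma 9 is used. ∎

**Proof of Theorem 2(a), (c), (d).** We supply the full matrix required by Lemma 7(i).

(a) Apply Proposition 10 with $k-\rho$ rows and $\lceil m(k-\rho)/\rho\rceil$ columns.

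(c) If $g=1$, then $\rho\mid k$, and copies of $G$ suffice. If $g>1$, put $\alpha=m/g$ and $\beta=\rho/g$. Then $\beta\mid k$, and
$$N=(k-\rho)/\beta\ge2(m\rho-1)\ge m\rho+\alpha-1 .$$
Apply Lemma 9(ii) with $F=L$. (The theorem of [8] quoted in the introduction gives a sharper threshold here.)

(d) If $\rho=m-1$, all members of $\mathcal A$ are scalar multiples of one another, so Lemma 8(ii) suffices. If $\rho=2$, take as columns a $K$-basis of a $1$-scattered subspace of $L^{k-2}$ of dimension $n=m(k-2)/2$ [5]. This matrix is injective on every $A^n$, hence bijective by counting dimensions. ∎

## 5. Large fields

When $g>1$, the threshold $\kappa$ grows with $q$. For large $q$ we therefore use a different construction. We plant vectors with entries in prescribed members of $\mathcal A$ in the kernel of the matrix. They give smooth rational points on the varieties that express the covering condition.

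**Lemma 11.** *For all $N,d$ there is $q_1(N,d)$ such that the following holds for $q\ge q_1(N,d)$. Let $f_1,\dots,f_u,h\in K[z_1,\dots,z_N,t]$ have degree at most $d$. Suppose that at a point $(z^0,0)\in K^{N+1}$ all the $f_i$ vanish, $h$ does not vanish, and the matrix $(\partial f_i/\partial z_j)$ has rank $u$. Then the $f_i$ have a common zero in $K^{N+1}$ at which $th\ne0$.*

*Proof.* The given point is a smooth $K$-point of $\{f_1=\dots=f_u=0\}$. It lies on a unique geometrically irreducible component $X$, which is therefore defined over $K$. This component has dimension $D=N+1-u\ge1$, and its degree is at most $d^N$ by Bézout's inequality.

The tangent space of $X$ at the point contains a vector with nonzero $t$-coordinate, so $t$ does not vanish identically on $X$. Neither does $h$. By the Lang–Weil estimates [9], $X$ has $q^D+O(q^{D-1/2})$ rational points, while $X\cap\{th=0\}$ has $O(q^{D-1})$. The implied constants depend only on $N$ and $d$. ∎

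**Proof of Theorem 2(b).** Let $r$ be the remainder of $k$ modulo $\rho$, and put $e=\lceil mr/\rho\rceil$. Since $\rho\nmid mr$, we have $1\le r<\rho$ and
$$mr<\rho e<m(r+1).\tag{3}$$
Put
$$n_1=\rho(mr+1),\qquad k_1=\rho-1+\rho^2r,\qquad k_*=k_1+r+1=\rho+(\rho^2+1)r .$$
Then $k_*\equiv k\pmod\rho$, $k_*\le\rho^3$ and $b(k_*)=n_1+e$. By Lemma 7(ii), it suffices to find $H_1\in L^{k_1\times n_1}$ and $B\in L^{(r+1)\times e}$ such that $H_1\oplus B$ is covering.

**Step 1: the matrix $B$ and a list of test subspaces.** By (3) and Lemma 8(ii), we can choose $B$ to be injective on $A^e$ for at least one $A\in\mathcal A$. For $0\ne v\in L^{r+1}$ and a column $a\in L^\rho$, consider the $K$-linear map
$$\Phi_v(a):K^{e\times\rho}\oplus L\to L^{r+1},\qquad(Y,\lambda)\mapsto BYa-\lambda v .$$
Its matrix has entries of degree at most one in the $m\rho$ coordinates of $a$ over $K$. Let $d_v$ be its rank when these coordinates are indeterminates. Call $a$ *good for $v$* if

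1. the entries of $a$ span a subspace $A$ of dimension $\rho$;
2. the map $Y\mapsto BYa$ is injective;
3. $\Phi_v(a)$ has rank $d_v$.

The image of $\Phi_v(a)$ is $BA^e+Lv$. So goodness depends only on the line $Lv$ and on $A$ up to multiplication by $L^*$.

Each of the three conditions is guaranteed by the nonvanishing of a minor that is a nonzero polynomial of degree at most $m\rho$. By the Schwartz–Zippel lemma, a uniformly random $a$ fails to be good for $v$ with probability at most $3m\rho/q$.

There are fewer than $2q^{mr}$ lines $Lv$. Assume $q>2(3m\rho)^{mr+1}$, and choose $mr+1$ columns $a$ independently. By the union bound, with positive probability every line has a good column among them.

Discard the columns with dependent entries, and keep one column for each $L^*$-orbit of spans that occurs. We obtain $a^{(1)},\dots,a^{(J)}$ with $J\le mr+1$, such that every $v\neq0$ has a good $a^{(j)}$. Their spans $A_1,\dots,A_J\in\mathcal A$ are pairwise non-proportional.

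**Step 2: the matrix $H_1$.** Divide the coordinates of $L^{n_1}$ into $mr+1$ blocks of size $\rho$. For $j\le J$, let $x_j$ equal $a^{(j)}$ on block $j$ and zero elsewhere. Put $C=\langle x_1,\dots,x_J\rangle_L$ and
$$T_j=\{x\in L^{n_1}:\text{all entries of $x$ outside block $j$ lie in }A_j\}.$$
If $\sum\mu_ix_i\in T_j$, then $\mu_iA_i\subseteq A_j$ for every $i\ne j$, which forces $\mu_i=0$. Hence $T_j\cap C=Lx_j$. The image of $T_j$ in $L^{n_1}/C$ therefore has $K$-dimension
$$m\rho+\rho(n_1-\rho)-m=mk_1 .$$
Since $J\le q-1$, Lemma 8(iii) applied to $L^{n_1}/C$ gives $H_1\in L^{k_1\times n_1}$ with
$$H_1x_j=0\quad\text{and}\quad H_1T_j=L^{k_1}\qquad(1\le j\le J).\tag{4}$$

**Step 3: $H_1\oplus B$ is covering.** Let $(w,v)\in L^{k_1}\oplus L^{r+1}$. Any $A$ that covers $(w,v)$ also covers $(w,0)$, so we may assume $v\ne0$. Let $a^0=a^{(j)}$ be good for $v$.

By (3), the matrix of $\Phi_v(a)$ has more columns than rows. Choose a $d_v\times d_v$ submatrix that is invertible at $a^0$, and adjoin one further column. The signed maximal minors of this $d_v\times(d_v+1)$ matrix, padded with zeros, form a polynomial vector $(Y(a),\lambda(a))$ of degree at most $m\rho$ that is nonzero at $a^0$. All minors of $\Phi_v(a)$ of order $d_v+1$ vanish identically, so this vector lies in $\ker\Phi_v(a)$ for every $a$. That is,
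$$B\,Y(a)\,a=\lambda(a)\,v\qquad\text{for all }a\in L^\rho.\tag{5}$$
Condition 2 of goodness gives $\lambda(a^0)\ne0$.

Now consider the equation
$$H_1Za=t\,\lambda(a)\,w\tag{6}$$
in the unknowns $Z\in K^{n_1\times\rho}$, $a\in L^\rho$ and $t\in K$. In coordinates it is a system of $mk_1$ polynomial equations over $K$. The number of variables and the degrees are bounded in terms of $m$.

Let $Z^0$ be the identity on block $j$ and zero elsewhere. Then $Z^0a^0=x_j$, so $(Z^0,a^0,0)$ solves (6) by (4). At this point, the differential of $H_1Za-t\lambda(a)w$ with respect to $(Z,a)$ is
$$(\dot Z,\dot a)\mapsto H_1(\dot Za^0+Z^0\dot a).$$
Its image is $H_1T_j=L^{k_1}$, again by (4).

Apply Lemma 11, taking for $h$ a $K$-coordinate of $\lambda(a)$ that is nonzero at $a^0$. If $q$ is large in terms of $m$, we obtain a solution of (6) with $t\ne0$ and $\lambda(a)\ne0$. Put $a'=\lambda(a)^{-1}a$. By (5) and (6),
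$$w=H_1\,(t^{-1}Za'),\qquad v=B\,(Y(a)\,a').$$
The matrices $t^{-1}Z$ and $Y(a)$ have entries in $K$. So all entries of both preimages lie in the $K$-span of the $\rho$ entries of $a'$. Hence $H_1\oplus B$ is covering. ∎

## 6. Proof of Theorem 1

Take $q_0=q_0(m)\ge2$ as in Theorem 2(b), and let $k\ge k_0(m):=m^4q_0^{\,m}$.

* If $\rho\mid mk$, Theorem 2(c) applies.
* If $\rho\nmid mk$ and $q\ge q_0$, Theorem 2(b) applies.
* If $q<q_0$, then $\kappa\le m^4q_0^{\,m}$, and Theorem 2(a) applies.

In every case $s(k)\le b(k)$. The lower bound (1) completes the proof. ∎
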